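\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Atq}{\mathbb{A}_{t,q}}
\newcommand{\At}{\mathbb{A}_{t}}
\newcommand{\PFH}{\mathrm{PFH}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\id}{\mathsf{e}}
\newcommand{\midd}{\,|\,}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\title[A short proof of the Goodberry--Orr theorem]{A short proof of the
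Goodberry--Orr theorem on partially-symmetric Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goodberry and Orr proved that the map sending fixed-point classes of parabolic
flag Hilbert schemes to modified partially-symmetric Macdonald functions
respects the Hecke operators and the degree $1$ Pieri operator of the
Carlsson--Mellit algebra. We give a short proof in finitely many variables, where
$\dd_+$ becomes an inclusion of rings of invariants and $\dd_-$ becomes a
symmetrized raising operator. No partially-symmetric Pieri formula is needed.
One further computation yields the full Goodberry--Orr conjecture, first proved
by Bechtloff Weising and Orr.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Lambda$ for the ring of symmetric functions over $\K=\Q(q,t)$. Haiman
\cite{H} identified $\Lambda$ with the localized equivariant $K$-theory of the
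Hilbert schemes of points in $\C^2$, in such a way that torus-fixed points
correspond to modified Macdonald functions. Carlsson, Gorsky, and Mellit
\cite{CGM} enlarged this picture to an isomorphism
\[
\Phi:\ \bigoplus_{k\ge0}\bigoplus_{s\ge k}K_\T(\PFH_{s,s-k})_{\mathrm{loc}}
\longrightarrow\bigoplus_{k\ge0}\Lambda\otimes\K[y_1,\dotsc,y_k]
\]
of modules over the algebra $\Atq$ of \cite{CM}, where the $\PFH_{s,s-k}$ are
parabolic flag Hilbert schemes. Goodberry and Orr \cite{GO} defined an explicit
map $\Phi'$ between the same spaces, taking normalized fixed-point classes
$H_{\mu,w}$ to modified partially-symmetric Macdonald functions
$\tH_{(\la|\ga)}$. They conjectured that $\Phi'=\Phi$ and proved the following.

\begin{thm*}[see Theorem~\ref{T:main}]
The map $\Phi'$ commutes with the generators $\TT_i$ of $\Atq$, and with the
elements $\dd_-\TT_k^{-1}\dotsm\TT_1^{-1}\dd_+\id_k$, which act on the target as
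multiplication by $e_1(X)$.
\end{thm*}

We know of two earlier proofs of the second assertion. The one in \cite{GO}
starts from Goodberry's Pieri formula \cite{G}, which comes from a long
computation with interpolation polynomials. It expands
$\TT_k^{-1}\dotsm\TT_1^{-1}$ as a sum over subsets and matches the
coefficients. The other is the proof of $\Phi'=\Phi$ by Bechtloff Weising and Orr
\cite{BWO}, which is also what links the recent fixed-point formula of Cho and Oh
\cite{CO} to the $\tH_{(\la|\ga)}$. It uses the limit Cherednik operators of Ion
and Wu \cite{IW}, their spectral theory \cite{BW1}, an inversion identity of
Concha and Lapointe, and the case $k=0$ from \cite{CGM}.

Our proof uses none of these. We work in a single ring $\K[x_1,\dotsc,x_n]$ and
treat the factors of $\dd_-\TT_k^{-1}\dotsm\TT_1^{-1}\dd_+$ one at a time. Put
$m=n-k$, and undo the plethysm and the twist in the definition of
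$\tH_{(\la|\ga)}$. In terms of Demazure--Lusztig operators $\tau_i$, we show that
the geometric operators become
\begin{align*}
\dd_+&\ \leadsto\ \text{the inclusion }\K[x]^{S_m}\subset\K[x]^{S_{m-1}},\\
\TT_k^{-1}\dotsm\TT_1^{-1}&\ \leadsto\ \tau_{n-1}^{-1}\dotsm\tau_m^{-1},\\
\dd_-&\ \leadsto\ (t-1)\textstyle\sum_{i\le m}x_i\,\tau_i\tau_{i+1}\dotsm\tau_{n-1}.
\end{align*}
Since $\tau_1,\dotsc,\tau_{m-1}$ fix $\K[x]^{S_m}$, the composite is
multiplication by $(t-1)(x_1+\dotsb+x_m)$, and this is the theorem. Beyond the
material needed to state the theorem, the only input is the classical recursion
\eqref{E:E1}--\eqref{E:E3} for nonsymmetric Macdonald polynomials.

Sections~\ref{S:Mac}--\ref{S:main} set up the statement, and
Sections~\ref{S:DL} and~\ref{S:Pieri} contain the proof. In
Section~\ref{S:conj}, which the proof does not need, we deduce that $\Phi'=\Phi$.

Several of our steps have precedents, although we prove each of them here. The
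argument for the $\TT_i$ is essentially that of \cite{GO}. The hook ratios in
Lemma~\ref{L:F} are due to Sahi (see \cite[Lemma~2.1]{BF}), and the cancellation
in Lemma~\ref{L:G} occurs in the integrality proof of \cite{G}. Versions of
Lemma~\ref{L:raise} appear in \cite{L} and \cite{BWO}. Lemma~\ref{L:incl} is a
form of the inclusion formula of Concha and Lapointe \cite[Theorem~6]{CL}, and
Lemma~\ref{L:d} is the familiar product form of Macdonald's Pieri coefficient
(cf.\ \cite[VI.6]{M}). Hecke-algebraic models for $\dd_\pm$ are given in
\cite{IW,BW2}, where $\dd_-$ is a symmetrizer and $\dd_+$ raises the degree. Our
contribution is to observe that the geometric coefficients of $\dd_+$ are exactly
the inclusion coefficients, and that this makes both the Pieri formula and the
spectral theory unnecessary.

\section{Partially symmetric Macdonald polynomials}\label{S:Mac}

Our conventions are those of \cite{GO} and \cite{HHL}. A star denotes the
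substitution $t\mapsto t^{-1}$.

\subsection{Diagrams}
The boxes of a composition $\nu\in\Z_{\ge0}^n$ are the pairs $\square=(i,j)$ with
$1\le j\le\nu_i$, so that the parts of $\nu$ are drawn as columns. Such a box has
leg $\ell_\nu(\square)=\nu_i-j$ and two arms,
\begin{align*}
a_\nu(\square)&=\#\{r<i: j\le\nu_r\le\nu_i\}+\#\{r>i: j-1\le\nu_r<\nu_i\},\\
\widetilde a_\nu(\square)&=\#\{r<i: j\le\nu_r\le\nu_i\}+\#\{r>i: j\le\nu_r<\nu_i\}.
\end{align*}
With $\sort(\nu)$ the weakly decreasing rearrangement of $\nu$, put
\[
h_\nu=\prod_{\square\in\nu}\big(1-q^{\ell_\nu(\square)+1}t^{a_\nu(\square)+1}\big),
\qquad N(\nu)=\sum_i i\cdot\sort(\nu)_i,
\]
and let $\pi\nu=(\nu_n+1,\nu_1,\dotsc,\nu_{n-1})$.

\subsection{Eigenvalues}
Define $z(\nu)=(z_1,\dotsc,z_n)$ by
\[
z_i=q^{\nu_i}t^{c_i},\qquad
c_i=c_i(\nu)=\#\{r<i:\nu_r>\nu_i\}+\#\{r>i:\nu_r\ge\nu_i\}.
\]
Then $c_i+1$ is the position of $\nu_i$ in $\sort(\nu)$, when equal parts are
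ranked from right to left. This description gives
\begin{gather}
\{z_1,\dotsc,z_n\}=\{q^{\sort(\nu)_j}t^{j-1}:1\le j\le n\},\label{E:z-set}\\
z_i=tz_{i+1}\ \text{ if }\nu_i=\nu_{i+1},\qquad
z(s_i\nu)=s_iz(\nu)\ \text{ if }\nu_i\ne\nu_{i+1},\label{E:z-s}\\
z(\pi\nu)=(qz_n,z_1,\dotsc,z_{n-1}),\qquad N(\pi\nu)=N(\nu)+c_n+1.\label{E:z-pi}
\end{gather}

\subsection{Nonsymmetric Macdonald polynomials}
Let $E_\nu\in\K[x]=\K[x_1,\dotsc,x_n]$ be the nonsymmetric Macdonald polynomials,
which form a basis of $\K[x]$, and let
\[
T_i=ts_i+\frac{(t-1)x_{i+1}}{x_{i+1}-x_i}(1-s_i),\qquad 1\le i<n.
\]
We use the Knop--Sahi recursion \cite{K,S} in the following form:
\begin{align}
T_iE_\nu&=tE_\nu&&\text{if }\nu_i=\nu_{i+1},\label{E:E1}\\
T_iE_\nu&=E_{s_i\nu}-\frac{1-t}{1-q^{\ell_\nu(\square)+1}t^{a_\nu(\square)}}E_\nu
&&\text{if }\nu_i>\nu_{i+1},\label{E:E2}\\
x_1T_1\dotsm T_{n-1}E_\nu&=t^{\,n-1-c_n}E_{\pi\nu},\label{E:E3}
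\end{align}
where $\square=(i,\nu_{i+1}+1)$. These are found in \cite[\S5]{BF},
\cite[(17)]{HHL}, and \cite[Corollary~4.2]{BF}, respectively.\footnote{To
translate from \cite{BF}, reverse the variables and the parts and invert $q$ and
$t$. Their $T_i^{-1}$ then becomes our $T_{n-i}$, and their count
$\#\{i>1:\eta_i\le\eta_1\}$ becomes $n-1-c_n$.}

\subsection{Partially symmetric Macdonald polynomials}
Let $n=m+k$, and let $S_m$ permute the first $m$ variables. Write $\Y_m$ for the
weakly decreasing elements of $\Z_{\ge0}^m$. For $\la\in\Y_m$ and
$\ga\in\Z_{\ge0}^k$, put $\nu=(\la,\ga)$ and $\nu^-=(\la^-,\ga)$, where $\la^-$ is
$\la$ reversed. The integral form of \cite{G,L} is
\[
\cJ_{(\la|\ga)}=\frac{j_{(\la|\ga)}}{S_\la(t)}\sum_{\sigma\in S_m}T_\sigma E_\nu,
\]
where $S_\la(t)$ is the sum of $t^{\ell(\sigma)}$ over the stabilizer of $\la$ in
$S_m$, and
\[
j_{(\la|\ga)}=
\prod_{\square\in\la^-}\big(1-q^{\ell_{\nu^-}(\square)}t^{\widetilde a_{\nu^-}(\square)+1}\big)
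\prod_{\square\in\ga}\big(1-q^{\ell_{\nu^-}(\square)+1}t^{a_{\nu^-}(\square)+1}\big).
\]
The two products run over the boxes in the first $m$ and in the last $k$ columns
of $\nu^-$.

\subsection{Stability}
Set $V_k=\Lambda\otimes\K[y_1,\dotsc,y_k]$. By \cite{G,L}, there is an element
$\cJ_{(\la|\ga)}(X\midd y)\in V_k$ which specializes to the polynomial above under
$X=x_1+\dotsb+x_m$ and $y_i=x_{m+i}$, for every $m\ge\ell(\la)$. The modified
function of \cite{GO} is
\begin{equation}\label{E:tH}
\tH_{(\la|\ga)}=t^{N(\la,\ga)}\Big(t^{-\ell(w_0)}w_0T_{w_0}\,
\cJ_{(\la|\ga)}\Big(\frac{X}{t^{-1}-1}\,\Big|\,y\Big)\Big)^{*},
\end{equation}
where the long element $w_0\in S_k$ and the operator $T_{w_0}$ act on
$y_1,\dotsc,y_k$.

\section{Carlsson--Mellit algebra}

We recall two representations of $\Atq$ from \cite{CM,CGM}, with $q$ and $t$
interchanged as in \cite{GO}. Only the subalgebra $\At$ generated by
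$\dd_+,\dd_-$, the $\TT_i$, and the idempotents $\id_k$ will appear. In both
representations $\id_k$ is the projection to the $k$th summand.

\subsection{Polynomial representation}
On $\bigoplus_kV_k$, the operators $\TT_i:V_k\to V_k$ for $1\le i<k$,
$\dd_+:V_k\to V_{k+1}$, and $\dd_-:V_{k+1}\to V_k$ are
\begin{align*}
\TT_i&=s_i+\frac{(1-t)y_i}{y_i-y_{i+1}}(1-s_i),\\
\dd_+f&=\TT_1\dotsm\TT_k\,f(X+(t-1)y_{k+1}),\\
\dd_-f&=-[y_{k+1}^{-1}]\Big(f(X-(t-1)y_{k+1})\sum_{i\ge0}(-y_{k+1})^{-i}e_i(X)\Big).
\end{align*}
Equivalently, $\dd_-$ is the linear map such that
\begin{equation}\label{E:d-poly}
\dd_-\big(y_{k+1}^b\,f(X+(t-1)y_{k+1})\big)=(-1)^be_{b+1}(X)f
\qquad(f\in V_k,\ b\ge0).
\end{equation}
The case $b=0$ says that $\dd_-\TT_k^{-1}\dotsm\TT_1^{-1}\dd_+f=e_1(X)f$.

\subsection{Geometric representation}
Draw partitions in French style, and give the box with lower left corner $(c,r)$
the weight $q^rt^c$. We name boxes by their weights. The fixed points $I_{\mu,w}$
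of $\T=(\C^*)^2$ on $\PFH_{s,s-k}$ are indexed by a partition $\mu$ of $s$ and a
list $w=(w_1,\dotsc,w_k)$ of boxes in distinct columns of $\mu$, such that
deleting $w_1,\dotsc,w_i$ leaves a partition for each $i$. The space
$U_k=\bigoplus_sK_\T(\PFH_{s,s-k})_{\mathrm{loc}}$ has the basis
$H_{\mu,w}=\big(\prod_{v\in\mu}(-v)\big)[I_{\mu,w}]$, on which
\begin{align}
\TT_iH_{\mu,w}&=H_{\mu,w}+\frac{w_i-tw_{i+1}}{w_i-w_{i+1}}
\big(H_{\mu,s_iw}-H_{\mu,w}\big),\label{E:T-geom}\\
\dd_-H_{\mu,w}&=H_{\mu,(w_1,\dotsc,w_{k-1})},\label{E:dm-geom}\\
\dd_+H_{\mu,w}&=\sum_v d_{\mu+v,\mu}\prod_{i=1}^k\frac{v-qw_i}{t^{-1}v-qw_i}\,
H_{\mu+v,(v,w)}.\label{E:dp-geom}
\end{align}
Here $v$ runs over the addable boxes of $\mu$, and
\begin{equation}\label{E:d}
d_{\mu+v,\mu}=
\prod_{\substack{\square\in\mu\\ \text{in the row of }v}}\frac{t^{A}-q^{L+1}}{t^{A+1}-q^{L+1}}
\prod_{\substack{\square\in\mu\\ \text{in the column of }v}}\frac{t^{A+1}-q^{L}}{t^{A+1}-q^{L+1}},
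\end{equation}
where $A$ and $L$ count the boxes of $\mu$ to the right of $\square$ and above
$\square$. Terms whose index is not a fixed point have coefficient zero. The
denominators in \eqref{E:dp-geom} are nonzero, since $qw_i$ lies outside $\mu$ and
so cannot be the left neighbor of an addable box.

\section{Main theorem}\label{S:main}

\subsection{Bijection between indexing sets}
Given $(\mu,w)$, attach the label $i$ to the column containing $w_i$. Let
$\ga_i+1$ be the height of that column, and let the partition $\la$ list the
heights of the unlabeled columns. The condition on $w$ says that, among columns of
equal height, the unlabeled ones come first and the labeled ones follow in
decreasing order of label. Hence $\phi(\mu,w)=(\la|\ga)$ is a bijection onto the
pairs of a partition and an element of $\Z_{\ge0}^k$; it is the one used in
\cite{CGM,GO}.

Suppose that $\mu$ has at most $n=m+k$ columns. We add empty unlabeled columns
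until there are $n$, so that $\la\in\Y_m$. Exactly $c_{m+i}(\la,\ga)$ columns lie
to the left of the one labeled $i$, and therefore
\begin{equation}\label{E:w}
w_i=z_{m+i}(\la,\ga).
\end{equation}

\subsection{Statement}
Let $\Phi':\bigoplus_kU_k\to\bigoplus_kV_k$ be the linear map with
$\Phi'(H_{\mu,w})=\tH_{\phi(\mu,w)}$.

\begin{thm}[Goodberry--Orr]\label{T:main}
For every $k\ge0$ and $H\in U_k$,
\begin{enumerate}
\item $\Phi'(\TT_iH)=\TT_i\Phi'(H)$ for $1\le i<k$;
\item $\Phi'(\dd_-\TT_k^{-1}\dotsm\TT_1^{-1}\dd_+H)=e_1(X)\Phi'(H)
=\dd_-\TT_k^{-1}\dotsm\TT_1^{-1}\dd_+\Phi'(H)$.
\end{enumerate}
\end{thm}

\subsection{Example}
The role of $\dd_+$ can be seen in degree $1$. By \eqref{E:dp-geom},
\[
\dd_+H_{(1),()}=\frac{t-1}{t-q}H_{(1,1),(q)}+\frac{1-q}{t-q}H_{(2),(t)}.
\]
With $p=x_1+\dotsb+x_{n-1}$, the three indices correspond to
\[
t\cJ^*_{(1|\varnothing)}=(t-1)(p+x_n),\qquad
t\cJ^*_{(\varnothing|1)}=(t-1)p+(t-q)x_n,\qquad
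t\cJ^*_{(1|0)}=(t-1)p.
\]
These polynomials satisfy the same relation with $\dd_+$ erased.

\section{Demazure--Lusztig operators}\label{S:DL}

In this section we pass to $n$ variables and prove Theorem~\ref{T:main}(1). Put
\[
\tau_i=t\,(*\circ T_i\circ *)=s_i+\frac{(1-t)x_{i+1}}{x_{i+1}-x_i}(1-s_i).
\]
The $\tau_i$ satisfy the braid relations and the usual identities
\begin{equation}\label{E:Hecke}
(\tau_i-1)(\tau_i+t)=0,\qquad \tau_ix_i\tau_i=tx_{i+1}.
\end{equation}
The polynomials fixed by $\tau_i$ are those fixed by $s_i$, and $\tau_i$ commutes
with multiplication by them. The symmetrizer
$\Sigma_m=\sum_{\sigma\in S_m}t^{-\ell(\sigma)}\tau_\sigma$ maps $\K[x]$ onto
$\K[x]^{S_m}$, and $\Sigma_m\tau_i=\Sigma_m$ for $i<m$.

\subsection{Nonsymmetric integral forms}
Let $F_\nu=t^{N(\nu)}(h_\nu E_\nu)^*$ and $\varpi=x_1\tau_1\dotsm\tau_{n-1}$.

\begin{lem}\label{L:F}
For any $\nu\in\Z_{\ge0}^n$, with $z=z(\nu)$,
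\begin{align}
\tau_iF_\nu&=F_\nu+\frac{z_i-tz_{i+1}}{z_i-z_{i+1}}\big(F_{s_i\nu}-F_\nu\big),
\label{E:F-s}\\
F_{\pi\nu}&=t\,(1-qt^{-n}z_n)\,\varpi F_\nu.\label{E:F-pi}
\end{align}
\end{lem}

\begin{proof}
If $\nu_i=\nu_{i+1}$, then \eqref{E:F-s} is \eqref{E:E1}. Suppose that
$\nu_i>\nu_{i+1}$, and put $\square=(i,\nu_{i+1}+1)$ and $r=z_i/z_{i+1}$. The
definitions give $a_\nu(\square)=c_{i+1}-c_i$, so
$r=q^{\ell_\nu(\square)+1}t^{-a_\nu(\square)}$. Exchanging columns $i$ and $i+1$
lowers the arm of $\square$ by one and changes no other arm or leg. Thus
$h_\nu^*/h_{s_i\nu}^*=(1-t^{-1}r)/(1-r)$, and \eqref{E:E2} becomes
\[
(\tau_i-1)F_\nu=\beta\,(F_{s_i\nu}-F_\nu),\qquad \beta=\frac{r-t}{r-1}\ne0.
\]
This is \eqref{E:F-s} for $\nu$. By \eqref{E:Hecke}, $\tau_i$ then acts on
$F_{s_i\nu}-F_\nu$ by $-t$. Hence
$(\tau_i-1)F_{s_i\nu}=(1+t-\beta)(F_\nu-F_{s_i\nu})$, which is \eqref{E:F-s} for
$s_i\nu$.

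To pass from $\nu$ to $\pi\nu$, move the box $(i,j)$ to $(i+1,j)$ for $i<n$, and
move $(n,j)$ to $(1,j+1)$. This preserves $a$ and $\ell$. The one new box $(1,1)$
has leg $\nu_n$ and arm $n-1-c_n$, so $h_{\pi\nu}^*/h_\nu^*=1-qt^{-n}z_n$. By
\eqref{E:E3} we have $E_{\pi\nu}^*=t^{-c_n}\varpi E_\nu^*$, and \eqref{E:F-pi}
follows from \eqref{E:z-pi}.
\end{proof}

\subsection{Symmetrization}
For $\alpha\in\Z_{\ge0}^m$, $\ga\in\Z_{\ge0}^k$, and $\nu=(\alpha,\ga)$, define
\[
G_{(\alpha|\ga)}=g(z_1)\dotsm g(z_m)\,\Sigma_mF_\nu,
\qquad\text{where } z=z(\nu)\text{ and } g(v)=\frac{1-t^{-1}}{1-t^{-n}v}.
\]

\begin{lem}\label{L:G}
Permuting $\alpha$ changes neither $\Sigma_mF_\nu$ nor the set
$\{z_1,\dotsc,z_m\}$, and hence does not change $G_{(\alpha|\ga)}$. The
$G_{(\la|\ga)}$ with $\la\in\Y_m$ form a basis of $\K[x]^{S_m}$, and
\[
G_{(\la|\ga)}=t^{N(\la,\ga)}\cJ_{(\la|\ga)}^*.
\]
\end{lem}

\begin{proof}
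For the first claim, use \eqref{E:z-s} and apply $\Sigma_m$ to \eqref{E:F-s}; the
fraction there is nonzero when $\nu_i\ne\nu_{i+1}$. It follows that the
$G_{(\la|\ga)}$ span $\K[x]^{S_m}$, and they form a basis by a dimension count in
each degree. With $\nu=(\la,\ga)$, the last claim amounts to
\begin{equation}\label{E:j}
\frac{j_{(\la|\ga)}}{h_\nu}
=\frac{(1-t)^mS_\la(t)}{\prod_{i\le m}(1-q^{\nu_i}t^{n-c_i})}.
\end{equation}
The boxes of $\ga$ contribute equally to $j_{(\la|\ga)}$ and $h_\nu$. Suppose that
column $i$ of $\la$ is the $r$th one of height $b$ from the left, and pair it with
the $r$th column of height $b$ in $\la^-$. Set
\[
f_j=1-q^{b-j}\,t^{\,r+\#\{s\,:\,j\le\nu_s<b\}},\qquad 0\le j\le b.
\]
The boxes in row $j$ of these two columns contribute $f_{j-1}$ to $h_\nu$ and
$f_j$ to $j_{(\la|\ga)}$. So the pair contributes
$f_b/f_0=(1-t^r)/(1-q^bt^{n-c_i})$ to the quotient. The product of the numerators
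$1-t^r$ over all $m$ columns, empty ones included, is $(1-t)^mS_\la(t)$. This
proves \eqref{E:j}.
\end{proof}

\subsection{Converting $\TT_i$ to $\tau_i$}
Fix $n$. For each $k\le n$, with $m=n-k$, let $\Delta_k=\tau_\sigma$ for the
longest permutation $\sigma$ of $\{m+1,\dotsc,n\}$. Define two maps
$V_k\to\K[x]^{S_m}$ by
\[
\ev f=f\big((t-1)(x_1+\dotsb+x_m)\,\big|\,x_n,x_{n-1},\dotsc,x_{m+1}\big),
\qquad \rho f=\Delta_k^{-1}\ev f.
\]
Both are injective in degrees at most $m$. So an identity in $V_k$ holds as soon
as it holds after applying $\rho$ for all large $n$. Since
$\ev\circ\TT_i=\tau_{n-i}\circ\ev$ and $\tau_{n-i}\Delta_k=\Delta_k\tau_{m+i}$, we
have
\begin{equation}\label{E:rho}
\rho(\TT_if)=\tau_{m+i}\,\rho f,\qquad
\rho(e_1(X)f)=(t-1)(x_1+\dotsb+x_m)\,\rho f.
\end{equation}
Definition \eqref{E:tH} gives
$\ev\tH_{(\la|\ga)}=t^{N(\la,\ga)}\Delta_k\cJ^*_{(\la|\ga)}$ for $\la\in\Y_m$.
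Writing $\Psi=\rho\circ\Phi'$, we conclude from Lemma~\ref{L:G} that
\begin{equation}\label{E:Psi}
\Psi(H_{\mu,w})=G_{\phi(\mu,w)}\qquad\text{whenever }\mu_1\le n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}(1)]
The operator $\tau_{m+i}$ commutes with $\Sigma_m$, and permuting $\ga$ does not
change $z_1,\dotsc,z_m$. So \eqref{E:F-s}, with index $m+i$, holds for $G$ in
place of $F$. By \eqref{E:w} it is then the same formula as \eqref{E:T-geom}, and
\begin{equation}\label{E:Psi-T}
\Psi(\TT_iH_{\mu,w})=\tau_{m+i}\Psi(H_{\mu,w})\qquad(\mu_1\le n).
\end{equation}
Now compare with \eqref{E:rho}.
\end{proof}

\section{Pieri formulas}\label{S:Pieri}

We now transport $\dd_-$ and $\dd_+$ through $\Psi$. Throughout, $m=n-k\ge1$, so
that $\Psi$ maps $U_k$ to $\K[x]^{S_m}$ and $U_{k+1}$ to $\K[x]^{S_{m-1}}$.

\subsection{$\dd_-$ vs.\ the raising operator}
Let $D_m=(t-1)\sum_{i=1}^mx_i\,\tau_i\tau_{i+1}\dotsm\tau_{m-1}$.

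\begin{lem}\label{L:raise}
If $H_{\mu,w}\in U_{k+1}$ and $\mu_1\le n$, then
$\Psi(\dd_-H_{\mu,w})=D_m\,\tau_m\dotsm\tau_{n-1}\Psi(H_{\mu,w})$.
\end{lem}

\begin{proof}
Decompose $S_m$ into left cosets of the stabilizer of $1$. The braid relations
give $\tau_{i+1}\varpi=\varpi\tau_i$ for $i\le n-2$, so
\[
\Sigma_m\varpi=\sum_{i=1}^mt^{1-i}\tau_{i-1}\dotsm\tau_1\,\varpi\,\Sigma_{m-1}
=\sum_{i=1}^mx_i\,\tau_i\dotsm\tau_{n-1}\,\Sigma_{m-1},
\]
where the second equality uses $\tau_jx_j\tau_j=tx_{j+1}$. Write
$\phi(\mu,w)=(\la|\ga,b)$ and $\nu=(\la,\ga,b)$. Since $\dd_-$ erases the label of
a column of height $b+1$, we have $\Psi(\dd_-H_{\mu,w})=G_{(b+1,\la|\ga)}$. By
\eqref{E:z-pi} and \eqref{E:F-pi}, with $z=z(\nu)$, this equals
\[
g(qz_n)\,g(z_1)\dotsm g(z_{m-1})\,\Sigma_mF_{\pi\nu}
=(t-1)\,g(z_1)\dotsm g(z_{m-1})\,\Sigma_m\varpi F_\nu.
\]
The formula for $\Sigma_m\varpi$ turns the right side into
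$D_m\,\tau_m\dotsm\tau_{n-1}G_{(\la|\ga,b)}$.
\end{proof}

\subsection{$\dd_+$ vs.\ the inclusion}
We express both sets of coefficients through
\[
\zeta(v,z)=\frac{t^{-1}v-z}{v-z}.
\]
For $\la\in\Y_m$ and $\ga\in\Z_{\ge0}^k$, let $Z$ be the set of the first $m$
entries of $z(\la,\ga)$. If $b\ge0$ occurs in $\la$, let $\la\setminus b$ be $\la$
with one copy of $b$ deleted, and put $v_b=z_m(\la\setminus b,b,\ga)$. By
\eqref{E:z-s}, $v_b$ is the element of $Z$ attached to the rightmost copy of $b$,
in any ordering of $\la$.

\begin{lem}\label{L:incl}
With $b$ running over the distinct entries of $\la$,
\[
G_{(\la|\ga)}=\sum_b\ g(v_b)\prod_{z\in Z\setminus\{v_b\}}\zeta(v_b,z)\ 
G_{(\la\setminus b\,|\,b,\ga)}.
\]
\end{lem}

\begin{proof}
Let $\nu=(\alpha,\ga)$, where $\alpha$ is any ordering of $\la$. The coset
decomposition
\[
\Sigma_m=\Sigma_{m-1}\sum_{i=1}^mt^{i-m}\,\tau_{m-1}\dotsm\tau_i,
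\]
together with \eqref{E:F-s} and Lemma~\ref{L:G}, gives an expansion
$\Sigma_mF_\nu=\sum_bC_b\,\Sigma_{m-1}F_{(\la\setminus b,b,\ga)}$. By the same
lemma, the $C_b$ are unique and do not depend on $\alpha$. To find a given $C_b$,
we may therefore place all $r$ copies of $b$ at the start of $\alpha$. Then
$z_j=t^{r-j}v_b$ for $j\le r$.

By \eqref{E:F-s}, the operator $t^{-1}\tau_j$ exchanges two unequal entries in
positions $j,j+1$, with eigenvalues $v,z$, with coefficient $\zeta(v,z)$. Its
other term leaves the index alone. The summands with $i>r$ never bring $b$ to
position $m$. For $i\le r$, the operators $\tau_i,\dotsc,\tau_{r-1}$ fix $F_\nu$,
and $b$ reaches position $m$ only if each of $\tau_r,\dotsc,\tau_{m-1}$ makes an
exchange. Hence
\[
C_b=(1+t^{-1}+\dotsb+t^{1-r})\prod_{r<j\le m}\zeta(v_b,z_j).
\]
Since $\zeta(v,t^sv)=(1-t^{-s-1})/(1-t^{-s})$, the first factor is
$\prod_{j<r}\zeta(v_b,z_j)$. It remains to multiply the expansion by
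$\prod_{z\in Z}g(z)$.
\end{proof}

For a partition $\mu$ with $\mu_1<n$, let $\xi_j=q^{\mu'_j}t^{j-1}$ be the box just
above its $j$th column, for $1\le j\le n$.

\begin{lem}\label{L:d}
If $v=\xi_i$ is addable, then $d_{\mu+v,\mu}=g(v)\prod_{j\ne i}\zeta(v,\xi_j)$.
\end{lem}

\begin{proof}
The box of column $j<i$ in the row of $v$ has $v/\xi_j=t^{A+1}q^{-L-1}$, so its
factor in \eqref{E:d} is $\zeta(v,\xi_j)$. Let $C$ be the second product in
\eqref{E:d}. Follow the boundary of $\mu$, continued along the horizontal axis,
from the point $(i,\mu'_i)$ to $(n,0)$, and track the nonzero quantity
$f(c,r)=1-vq^{-r}t^{-c}$. The step east along the top of column $j>i$ multiplies
$f$ by $\zeta(v,\xi_j)$. A step south at the end of a row changes $f$ from
$1-q^Lt^{-A-1}$ to $1-q^{L+1}t^{-A-1}$, where $A$ and $L$ belong to the box of
column $i$ in that row. It thus divides $f$ by the factor of that box in $C$. As
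$f$ starts at $1-t^{-1}$ and ends at $1-t^{-n}v$, we obtain
$C=g(v)\prod_{j>i}\zeta(v,\xi_j)$.
\end{proof}

\begin{prop}\label{P:dplus}
If $H_{\mu,w}\in U_k$ and $\mu_1<n$, then $\Psi(\dd_+H_{\mu,w})=\Psi(H_{\mu,w})$.
\end{prop}

\begin{proof}
Let $\phi(\mu,w)=(\la|\ga)$. The entries of $\pi^k(\la,\ga)$ are the column
heights of $\mu$. So \eqref{E:z-set}, \eqref{E:z-pi}, and \eqref{E:w} give
\[
\{\xi_1,\dotsc,\xi_n\}=\{qw_1,\dotsc,qw_k\}\sqcup Z.
\]
An addable box above a labeled column equals some $qw_i$, and contributes zero to
\eqref{E:dp-geom}. Unlabeled columns come first among those of a given height, so
there is exactly one remaining addable box $v$ for each distinct entry $b$ of
$\la$. It satisfies $\phi(\mu+v,(v,w))=(\la\setminus b\midd b,\ga)$, and $v=v_b$ by
\eqref{E:w}. By Lemma~\ref{L:d}, its coefficient in \eqref{E:dp-geom} is
\[
d_{\mu+v,\mu}\prod_{i=1}^k\zeta(v,qw_i)^{-1}
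=g(v_b)\prod_{z\in Z\setminus\{v_b\}}\zeta(v_b,z).
\]
Now apply \eqref{E:Psi} and Lemma~\ref{L:incl}.
\end{proof}

\subsection{The composite}

\begin{proof}[Proof of Theorem~\ref{T:main}(2)]
The second equality was noted after \eqref{E:d-poly}. For the first, let
$H=H_{\mu,w}\in U_k$ and $n>\mu_1$, so that every shape which arises has at most
$n$ columns. On $U_{k+1}$, \eqref{E:Psi-T} converts $\TT_i$ to $\tau_{m-1+i}$. By
Lemma~\ref{L:raise} and Proposition~\ref{P:dplus},
\[
\Psi(\dd_-\TT_k^{-1}\dotsm\TT_1^{-1}\dd_+H)
=D_m\,\tau_m\dotsm\tau_{n-1}\cdot\tau_{n-1}^{-1}\dotsm\tau_m^{-1}\,\Psi(H)
=D_m\Psi(H).
\]
Since $\tau_1,\dotsc,\tau_{m-1}$ fix $\Psi(H)$, this is
$(t-1)(x_1+\dotsb+x_m)\Psi(H)$, which equals $\rho(e_1(X)\Phi'(H))$ by
\eqref{E:rho}. This holds for all large $n$, and the theorem follows.
\end{proof}

\section{The conjecture}\label{S:conj}

By \cite{CGM}, $\Phi$ is the only isomorphism of $\At$-modules
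$\bigoplus_kU_k\to\bigoplus_kV_k$ that takes $H_{\varnothing,()}$ to $1$. We have
handled $\dd_+$ and $\dd_-$ separately on the geometric side, so it remains only to
do the same in the polynomial representation.

\begin{thm}[Bechtloff Weising--Orr]
The map $\Phi'$ commutes with $\dd_+$ and $\dd_-$. Hence $\Phi'=\Phi$.
\end{thm}

\begin{proof}
In view of Lemma~\ref{L:raise} and Proposition~\ref{P:dplus}, we must show that
\begin{equation}\label{E:goal}
\rho\,\dd_+=\rho\ \text{ on }V_k,\qquad
\rho\,\dd_-=D_m\,\tau_m\dotsm\tau_{n-1}\,\rho\ \text{ on }V_{k+1}.
\end{equation}
We use the factorizations
$\Delta_{k+1}=\tau_{n-1}\dotsm\tau_m\,\Delta_k=\Delta_k\,\tau_m\dotsm\tau_{n-1}$.
For $f\in V_k$, the element $\widehat f=f(X+(t-1)y_{k+1})$ of $V_{k+1}$ satisfies
$\ev\widehat f=\ev f$. Thus $\ev(\dd_+f)=\tau_{n-1}\dotsm\tau_m\ev f$, and the
first factorization gives the first identity in \eqref{E:goal}.

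As $D_m$ commutes with $\Delta_k$, the second factorization reduces the other
identity to $\ev\circ\dd_-=D_m\circ\ev$. We test this on the elements
$y_{k+1}^b\widehat f$, which span $V_{k+1}$. Multiplication by
$\ev f\in\K[x]^{S_m}$ commutes with $D_m$, so by \eqref{E:d-poly} we need
\[
D_m(x_m^b)=(-1)^be_{b+1}\big((t-1)(x_1+\dotsb+x_m)\big).
\]
Put $R_j=(1-tux_j)/(1-ux_j)$. The definition of $\tau_i$ gives
$\tau_i\big(\frac{1}{1-ux_{i+1}}\big)=\frac{R_{i+1}}{1-ux_i}$, and so
\[
\sum_{b\ge0}u^{b+1}D_m(x_m^b)=\sum_{i=1}^m(1-R_i)R_{i+1}\dotsm R_m
=1-R_1\dotsm R_m.
\]
Since $R_1\dotsm R_m=\sum_{i\ge0}(-u)^ie_i\big((t-1)(x_1+\dotsb+x_m)\big)$, this
proves \eqref{E:goal}.

Together with Theorem~\ref{T:main}(1), this shows that $\Phi'$ is $\At$-linear.
It takes $H_{\varnothing,()}$ to $1$. It is bijective by Lemma~\ref{L:G} and
\eqref{E:Psi}, because $\rho$ is bijective in degrees at most $m$. Therefore
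$\Phi'=\Phi$.
\end{proof}

\end{document}
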